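# Conditional-path Monte Carlo on networks: Polynomial mixing and its limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conditional-path Monte Carlo (CPMC) samples rare trajectories of network dynamics with spacetime cluster updates. Barthel, Sun, and Peng [arXiv:2608.17511] proved detailed balance for it and left its convergence rate open. We prove polynomial convergence for noisy voter dynamics on arbitrary directed, weighted, and time-dependent networks. Under any set of ferromagnetic constraints, including exponentially unlikely consensus events, the relaxation time is $O(M^2)$, where $M$ is the number of nodes plus the integrated rates and fields. From this bound we derive a polynomial-time sampler for any threshold on the final number of nodes in the favored state, and a relative-error estimator for its probability. We also determine limits of the method. Extending the model class by a bias against the target state, or by unequal rates for the two directions of conversion, makes sampling NP-hard. For homogeneous susceptible-infectious-susceptible (SIS) dynamics with patient-zero and outbreak-size constraints, every admissible set of node and edge vertices is exponentially slow on certain trees. On networks of maximum degree four, no polynomial-time sampler for this SIS problem exists unless NP = RP.

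## I. Introduction

Sudden consensus in a population, herding in a market, and large epidemic outbreaks can have probabilities that are exponentially small in the system size. Forward simulation then almost never produces them. A Markov chain of trajectories that all display the event avoids these rejections. It is useful, however, only if it converges quickly.

CPMC [1,2] builds such a chain from Swendsen-Wang-like updates [3]. The main result of Ref. [1] is that two local sum rules imply detailed balance. Its authors expect the updates to avoid critical slowing down, but they give no bound on autocorrelation times and pose their minimization as an open problem. The closest rigorous results concern other settings:

- *Uniformization samplers* for Markov jump processes [4] are geometrically ergodic, as Miasojedow and Niemiro showed with a drift argument [5]. This gives no rate that is polynomial in the size of a network.
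- *Equilibrium cluster algorithms* mix rapidly for Ising ferromagnets. Guo and Jerrum [6] proved this using the even-subgraph method of Jerrum and Sinclair [7] and Ullrich's comparison with single-bond dynamics [8]. Feng, Guo, and Zhang recently sharpened the random-cluster bound by flipping cycles in the difference of two even subgraphs [9]. Related methods cover windable constraints [10] and discretized path integrals of XY ferromagnets [11].
- *Network reliability algorithms* approximate the probability that a source reaches one given target [12], although exact computation of such infection probabilities is hard [13]. They do not treat macroscopic outbreak sizes.

We strengthen detailed balance to a polynomial convergence bound for voter dynamics on all networks. To our knowledge, this is the first such bound for CPMC. We adapt the two-replica cycle method of Refs. [6,7,9,10] and the comparison idea of Ref. [8]. Two obstacles have to be overcome. First, a copy vertex removes one spacetime bond while creating another, so the graphs do not form a random-cluster model. Second, the comparison in Ref. [8] loses a factor equal to the number of possible bonds, which is infinite in continuous time.

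Sections II and III define the models and constraints, and Sec. IV gives the graph vertex set. Section V proves the relaxation bound. Section VI treats initialization and threshold constraints, and Sec. VII gives the costs. Section VIII shows why the hypotheses are needed and why there is no analogous theorem for SIS outbreaks. Longer proofs are in the appendices.

## II. Voter and SIS models

Each of $N$ nodes has a state $\sigma_i\in\{0,1\}$. In the *noisy voter model*, node $j$ adopts the state of node $i$ at rate $\alpha_{i,j}(t)$. It also flips spontaneously from 1 to 0 at rate $\gamma_j(t)$, and from 0 to 1 at rate $\varepsilon_j(t)$. The rates are arbitrary nonnegative integrable functions on $[0,T]$ with

$$\varepsilon_j(t)\ge\gamma_j(t).\tag{1}$$

No symmetry, degree bound, or reversibility is assumed, and the noise may vanish.

**Example 1.** Heat-bath dynamics of a zero-field ferromagnetic Ising chain is of this form at every temperature. For spins $s,s'=\pm1$ and couplings $J,J'\ge0$, one has $\tanh(Js+J's')=as+a's'$ with $a,a'\ge0$ and $a+a'<1$. The copy rates are $a$ and $a'$, and $\gamma=\varepsilon=(1-a-a')/2$.

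In the *homogeneous SIS model* on an undirected network, an infected node (state 1) infects each neighbor at rate $\alpha$ and recovers at rate $\gamma$.

## III. Path probabilities and constraints

As in Ref. [1], a trajectory $\sigma$ consists of an initial state and a list of events, each located at a time and a node or edge. With event rates $\omega_x$ and total escape rate $\Lambda^t$, the target law $\pi$ has density proportional to

$$P(\sigma)=C(\sigma)\Big(\prod_{x\in\sigma}\omega_x(\sigma_x)\Big)e^{-\int_0^T dt\,\Lambda^t(\sigma^t)}.\tag{2}$$

For $C=1$, this is the dynamics started from independent fair coins.

Write $\sigma_u$ for the state at the spacetime point $u=(t,i)$, and add a reference point $\star$ with $\sigma_\star=1$. We call a constraint *ferromagnetic* if

$$C(\sigma)=\prod_{\{u,v\}\in H}\mathbf 1[\sigma_u=\sigma_v]\;\exp\Big(-\int(1-\sigma_u)\,h(du)\Big).\tag{3}$$

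Here $H$ is any finite set of pairs of points, which may involve $\star$. The *field* $h$ is any finite nonnegative measure on spacetime, with total mass $|h|$. The size of the problem is

$$M:=N+\int_0^T dt\Big(\sum_{i,j}\alpha_{i,j}+\sum_j\varepsilon_j\Big)+|h|.\tag{4}$$

**Example 2.** Pairing every $(T,j)$ with $\star$ conditions on final consensus in state 1. A node that starts in state 0 and is never updated violates this condition. The event therefore has probability at most $\prod_j(1-e^{-r_j}/2)$, where $r_j=\int dt\,(\varepsilon_j+\sum_i\alpha_{i,j})$. This is exponentially small in $N$ for bounded $r_j$. Equation (3) also covers observations of state 1 at intermediate times and time-periodic trajectories. An atom of $h$ of size $\ln[p/(1-p)]$ at $(0,i)$ gives node $i$ the initial probability $p\ge1/2$ for state 1.

## IV. Cluster updates

### A. Sum rules and relaxation time

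A CPMC graph $g$ is a finite set of vertices. Each vertex imposes a local relation, and $\Delta\in\{0,1\}$ indicates whether a trajectory obeys it. The vertex rates $\nu_z$ at location $z$ must satisfy

$$\omega_z(\sigma_z)=\sum_{g_z}\nu_z(g_z)\Delta(\sigma_z,g_z),\qquad \Gamma_z-\Lambda_z=\sum_{g_z}\nu_z(g_z)\Delta(\sigma_z^{\rm const},g_z).\tag{5}$$

The first rule applies to all local state changes. The second applies to all constant local states, with $\Gamma_z$ independent of the state.

We use the following result of Ref. [1]. Under Eq. (5), the joint weight $J(\sigma,g)\propto C(\sigma)\prod_{z\in g}\nu_z\Delta$ has trajectory marginal $\pi$. An update samples its two conditional laws in turn:

- **(a)** Given $\sigma$, each event receives a compatible *physical* vertex, chosen in proportion to its rate. *Background* vertices form a Poisson process of intensity $\nu_z\Delta(\sigma_z^{\rm const},g_z)$.
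- **(b)** Given $g$, a compatible trajectory $\sigma'\in g$ is drawn with weight $C(\sigma')$.

The update operator $F\mapsto\mathbb E[\mathbb E[F|g]\,|\,\sigma]$ is self-adjoint and positive semidefinite. Its inverse spectral gap is the *relaxation time* $\tau$, the smallest constant with

$$\operatorname{Var}F\le\tau\,\mathbb E\operatorname{Var}(F|g)\qquad\text{for all }F\in L^2(\pi).\tag{6}$$

The normalized autocorrelation of every observable after $n$ updates is at most $(1-1/\tau)^n$.

### B. Graph vertex set for voter models

With free variables $a,b\in\{0,1\}$, we use three types of vertices:

| vertex | relation | rate |
|---|---|---|
| copy, on $(i,j)$ | $(a,b\to a,a)$ | $\alpha_{i,j}$ |
| cut, on $j$ | $(a\to b)$ | $\gamma_j$ |
| source, on $j$ | $(a\to1)$ | $\varepsilon_j-\gamma_j$ |

The first sum rule holds by inspection. On an edge, the background rate is $\alpha_{i,j}+\alpha_{j,i}$ if the nodes agree and zero otherwise. On a node, it is $\gamma_j$ in state 0 and $\varepsilon_j$ in state 1. The second rule thus holds with $\Gamma_{i,j}=\alpha_{i,j}+\alpha_{j,i}$ and $\Gamma_j=\gamma_j+\varepsilon_j$.

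In step (b), the vertices and the pairs in $H$ join time segments into clusters. The cluster of $\star$ has state 1. Every other cluster $\mathcal C$ independently takes state 0 with probability

$$q_{\mathcal C}=1/(1+e^{h(\mathcal C)}).\tag{7}$$

## V. Polynomial relaxation time

**Theorem 1.** *For every noisy voter model obeying Eq. (1) and every constraint (3), CPMC with the above vertex set has*

$$\tau\le2^{15}M^2.$$

The bound does not depend on the hard constraints $H$ or on their probability. The rest of this section proves it.

### A. Reduction to graph observables

For the analysis only, we represent the field by a fourth vertex type $(1\to1)$ with intensity $h$. Each field vertex carries an independent uniform label, so that atoms of $h$ cause no coincidences. Let $\nu$ be the combined intensity of the four types. Its mass is $m=M-N$, and $\mathbb P$ denotes the corresponding Poisson law.

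From now on, $\sigma\in g$ includes the relations $H$. Consider the joint law and its graph marginal

$$\frac1Z\,\mathbb P(dg)\,\mathbf 1[\sigma\in g],\qquad Q(dg)=\frac{w(g)}Z\,\mathbb P(dg),\tag{8}$$

where $w(g)$ counts the trajectories $\sigma\in g$. The field vertices are all compatible with $\sigma$ with $\mathbb P$-probability $e^{-\int(1-\sigma)dh}$. Discarding them therefore turns Eq. (8) into the normalized weight $J$. Discarding them can only increase $\mathbb E\operatorname{Var}(F|g)$, so it suffices to prove Eq. (6) for the extended graphs.

The maps $F\mapsto\mathbb E[F|g]$ and $f\mapsto\mathbb E[f|\sigma]$ are adjoint, so they have equal norms on mean-zero functions. By the law of total variance, our task is equivalent to showing

$$\operatorname{Var}_Qf\le2^{15}M^2\,\mathcal E(f),\qquad\mathcal E(f):=\mathbb E\operatorname{Var}(f|\sigma),\tag{9}$$

for all bounded graph observables $f$.

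### B. Linear structure

Fix a finite set $U$ of vertices. Almost surely, the times of its copy, cut, and source vertices differ from each other and from those of all field vertices and points in $H$. Divide the time line of each node $j$ at the copy, cut, and source vertices of $U$ that can change $j$. Let $V$ consist of the resulting segments and $\star$, identified according to $H$. Then $|V|\le N+1+|U|$.

For a graph $S\subseteq U$, set $S_e=1$ if $e\in S$ and $S_e=0$ otherwise. The trajectories $\sigma\in S$ correspond bijectively to the vectors $s\in\mathbb F_2^V$ with $s_\star=1$ and $s\cdot b_e^{S_e}=0$ for all $e\in U$, where:

| vertex $e$ | $b_e^0$ (absent) | $b_e^1$ (present) |
|---|---|---|
| copy | $j^++j^-$ | $j^++i$ |
| cut | $j^++j^-$ | $0$ |
| source | $j^++j^-$ | $j^++\star$ |
| field on segment $u$ | $0$ | $u+\star$ |

Elements of $V$ stand for basis vectors. The segments of $j$ before and after the vertex are $j^-$ and $j^+$, and $i$ is the segment being copied. The key property is:

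$(*)$ *Each of $b_e^0$, $b_e^1$, and $b_e^0+b_e^1$ is zero or a sum of two distinct basis vectors. Together they involve at most three elements of $V$.*

Let $B_S$ be the matrix with columns $b_e^{S_e}$, $e\in U$. The all-ones vector solves all the homogeneous equations, so exactly half of their solutions have $s_\star=1$. Hence

$$w(S)=2^{|V|-1-\operatorname{rank}B_S}=2^{|V|-1-|U|}\,|\ker B_S|.\tag{10}$$

***Removing one vertex.*** – For $e\in g$, let $A$ be the set of trajectories compatible with both $g$ and $g\setminus e$. The trajectories of either graph form an affine space over $\mathbb F_2$, and $A$ is obtained from either space by one more equation. It is nonempty because it contains the trajectory $\sigma\equiv1$. Thus

$$|A|\le w(g)\le2|A|,\qquad|A|\le w(g\setminus e)\le2|A|.\tag{11}$$

In particular, given $g$, each vertex is physical with probability at most $1/2$.

### C. Exchanging vertices between two replicas

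Write $\bar S=U\setminus S$. Appendix A derives from $(*)$ the *exchange inequality*

$$\sum_{S\subseteq U}w(S)w(\bar S)\,[f(S)-f(\bar S)]^2\le20|V|\sum_{S\subseteq U}w(S)w(\bar S)\sum_{e\in S}[f(S)-f(S\setminus e)]^2.\tag{12}$$

For two independent samples $g,g'$ of $\mathbb P$, the union $U=g\cup g'$ is Poisson with intensity $2\nu$. Given $U$, the graph $g$ is a uniformly random subset of it. Multiply Eq. (12) by $Z^{-2}2^{-|U|}\mathbf 1[|U|\le12M]$ and average over $U$. As $|V|\le14M$ on this event,

$$I:=\mathbb E_{Q\otimes Q}\big[\mathbf 1_{|g|+|g'|\le12M}\,(f(g)-f(g'))^2\big]\le280M\;\mathbb E_Q\Big[\mathbf 1_{|g|\le12M}\sum_{e\in g}(f(g)-f(g\setminus e))^2\Big].\tag{13}$$

### D. Comparison with the cluster update

Set $F=\mathbb E[f|\sigma]$ and $D(g)=\sum_{\sigma\in g}[f(g)-F(\sigma)]^2$, so that $\mathbb E_{\mathbb P}D=Z\mathcal E(f)$. Equation (11) gives

$$w(g)[f(g)-f(g\setminus e)]^2\le2\sum_{\sigma\in A}[f(g)-F(\sigma)+F(\sigma)-f(g\setminus e)]^2\le4D(g)+4D(g\setminus e).$$

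The Mecke formula for Poisson processes [14] states that $\mathbb E_{\mathbb P}\sum_{e\in g}D(g\setminus e)=m\,\mathbb E_{\mathbb P}D$. The last expectation in Eq. (13) is therefore at most $4(12M+m)\mathcal E(f)\le52M\mathcal E(f)$, and

$$I\le14560\,M^2\,\mathcal E(f).\tag{14}$$

### E. Graphs with many vertices

We remove the cutoff on $|g|$ with a Lyapunov function, following the approach of Ref. [15]. Consider the reversible chain $g\to\sigma\to\tilde g$. By Eq. (11), the expected number of physical vertices is at most $|g|/2$. The background intensity has mass at most $m$. Therefore

$$\mathbb E\big[|\tilde g|\,\big|\,g\big]\le|g|/2+m.\tag{15}$$

The mean $\mathbb E_Q|g|$ is finite because $w(g)\le2^{N+|g|}$, so Eq. (15) bounds it by $2m$. By Markov's inequality, the set $G=\{|g|\le6M\}$ has $Q(G)\ge2/3$.

Let $Y(g)=|g|+2M$ and $\rho(g)=\mathbb E[Y(\tilde g)|g]/Y(g)$. Equation (15) gives $\rho\le1/2+2M/Y$. Thus $\rho\le3/2$ everywhere, and $\rho\le3/4$ outside $G$. Now use reversibility and

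$$2f(g)f(\tilde g)\le f(g)^2\,\frac{Y(\tilde g)}{Y(g)}+f(\tilde g)^2\,\frac{Y(g)}{Y(\tilde g)}$$

to obtain

$$\mathcal E(f)=\mathbb E f^2-\mathbb E[f(g)f(\tilde g)]\ge\mathbb E[f^2(1-\rho)]\ge\tfrac14\mathbb E[f^2\mathbf 1_{G^c}]-\tfrac12\mathbb E[f^2\mathbf 1_G].\tag{16}$$

Shift $f$ by a constant so that $\mathbb E[f\mathbf 1_G]=0$. Restricting the expectation $I$ to $g,g'\in G$ gives

$$I\ge2Q(G)\,\mathbb E[f^2\mathbf 1_G]\ge\tfrac43\,\mathbb E[f^2\mathbf 1_G].$$

With Eqs. (14) and (16),

$$\operatorname{Var}_Qf\le\mathbb Ef^2\le4\mathcal E(f)+3\mathbb E[f^2\mathbf 1_G]\le(4+32760M^2)\,\mathcal E(f).$$

Since $M\ge1$, this proves Eq. (9) and Theorem 1. ∎

## VI. Initialization and threshold constraints

All distances between laws below are total-variation distances.

### A. Initialization

Start from $\sigma\equiv1$, which obeys every constraint (3). The first graph is then an unconditioned Poisson sample of the three vertex types of Sec. IV B.

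Relative to this Poisson law, the stationary graph law has density $w_0(g)/Z$ with $w_0(g)=\sum_{\sigma\in g}C(\sigma)$. A trajectory in $g$ is determined by its initial state and its states just after the cut vertices. Hence $1\le w_0\le2^{N+\#\text{cuts}}$ and $Z\le2^Ne^{\int dt\sum_j\gamma_j}\le e^M$.

After one update, the trajectory thus has density at most $e^M$ with respect to $\pi$, and this density has $L^2$ norm at most $e^{M/2}$. After $n$ further updates, the distance from $\pi$ is at most $e^{M/2-n/\tau}$. Accuracy $\delta$ is reached after

$$O\big(M^2[M+\ln(1/\delta)]\big)\ \text{updates.}\tag{17}$$

### B. Thresholds

A condition $\sum_i\sigma_i^T\ge K$ is in general not of the form (3). We impose it by exponential tilting and rejection, a device also used for Ising models at fixed magnetization [16]. Here the required bound on the acceptance rate follows from Theorem 1 itself.

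**Theorem 2.** *Let $\pi$ be as in Theorem 1, let $1\le K\le N$, and set $M'=M+N\ln2N$. The law $\pi(\,\cdot\mid\sum_i\sigma_i^T\ge K)$ can be sampled within distance $\delta$ using an expected number $O(M'^6[M'+\ln(1/\delta)])$ of cluster updates. With polynomially many updates in $M'$ and $1/\delta$, one can also estimate $\pi(\sum_i\sigma_i^T\ge K)$ to relative error $\delta$, with success probability at least $3/4$.*

*Proof.* Let $X=N-\sum_i\sigma_i^T$ and $k=N-K$. For $0\le\theta\le\ln2N$, the tilted law $\pi_\theta\propto e^{-\theta X}\pi$ adds the field $\theta$ at each point $(T,i)$. Its relaxation time is at most $\tau':=2^{15}M'^2$.

***Algorithm.*** – A trial chooses $\theta$ uniformly among the multiples of $1/(2N)$ in $[0,\ln2N]$ and draws $\sigma$ from $\pi_\theta$. It accepts with probability

$$r_\theta=\mathbf 1[X\le k]\,e^{-\theta(k-X)}.$$

For every $\theta$, an accepted trajectory has the desired conditional law. The acceptance rate is

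$$a(\theta)=\mathbb E_\theta r_\theta=\frac{\pi(X\le k)\,e^{-\theta k}}{\mathbb E_\pi e^{-\theta X}},\qquad\Big|\frac{d\ln a}{d\theta}\Big|=|\mathbb E_\theta X-k|\le N.\tag{18}$$

***Acceptance rate.*** – Given a graph $g$ of Sec. IV B, we have $X=\sum_{\mathcal C}n_{\mathcal C}\xi_{\mathcal C}$. The sum runs over the at most $N$ free clusters that contain $n_{\mathcal C}\ge1$ nodes at time $T$. By Eq. (7), the $\xi_{\mathcal C}$ are independent Bernoulli variables with means $q_{\mathcal C}\le e^{-\theta n_{\mathcal C}}$.

The Efron-Stein inequality [17] bounds the variance of a function of independent variables by the sum of its expected single-variable variances. It gives

$$\operatorname{Var}(\mathbf 1[X\le k]\,|\,g)\le\sum_{\mathcal C}q_{\mathcal C}\Pr(\xi_{\mathcal C}=0,\;k-n_{\mathcal C}<X\le k\,|\,g)\le N\,\mathbb E_\theta[r_\theta|g].$$

In the last step, $q_{\mathcal C}\le e^{-\theta(k-X)}$ on the indicated event. Together with Eq. (6),

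$$a(\theta)\ge\frac{\pi_\theta(X\le k)\,\pi_\theta(X>k)}{N\tau'}.\tag{19}$$

If $\pi(X\le k)\ge1/2$, then $a(0)\ge1/2$. Otherwise, note that $\pi_\theta(X>0)\le Ne^{-\theta}$, which equals $1/2$ at $\theta=\ln2N$. By continuity, some $\theta$ in the interval then has $\pi_\theta(X\le k)=1/2$. In both cases, $a\ge1/(4N\tau')$ somewhere in the interval.

By Eq. (18), $a\ge1/(8N\tau')$ at a neighboring grid point. There are at most $4N\ln2N$ grid points, so a trial succeeds with probability at least $a_0=2^{-20}M'^{-4}$.

Run each trial independently to accuracy $\delta a_0/2$, using Eq. (17). The success probability remains at least $a_0/2$, and the accepted trajectory is within distance $\delta$ of the target. This gives the stated cost.

***Probability of the event.*** – Equation (18) gives $\pi(X\le k)=a(\theta)e^{\theta k}\,\mathbb E_\pi e^{-\theta X}$. Estimate $a$ at all grid points to additive error $\delta/(100N\tau')$, and use the point $\theta$ with the largest estimate. The factor $\mathbb E_\pi e^{-\theta X}$ is the product of $\mathbb E_{\theta'}e^{-X/(2N)}$ over the grid points $\theta'<\theta$. Each of these averages a variable in $[e^{-1/2},1]$. By Hoeffding's inequality, polynomially many independent runs suffice for all estimates. ∎

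## VII. Computation costs

With the initialization of Sec. VI A, Eq. (15) keeps the expected number of graph vertices at most $2M$ in every update. Suppose that drawing a Poisson time and evaluating the field on a segment take unit time. Up to logarithmic factors for sorting and union-find, an update then has expected cost $O(M+|H|)$. One relaxation time costs $O(M^2(M+|H|))$, however rare the conditioning event is.

## VIII. Limits of efficient sampling

### A. The hypotheses on the dynamics

Theorem 1 assumes that the noise does not favor state 0 and that both states are copied at the same rate. Neither assumption can be dropped.

**Proposition 3.** *Fix $T>0$, and enlarge the class of Theorem 1 by either of the following:*

*(i) nodes with fixed rates $\gamma>\varepsilon$;*

*(ii) directed edges on which $(1,0\to1,1)$ and $(0,1\to0,0)$ have fixed unequal rates $\alpha$ and $\beta$.*

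*Then no polynomial-time algorithm samples $\pi$ within distance $1/4$, unless NP = RP.*

*Proof.* We reduce from minimum vertex cover on a graph with $n$ nodes and edge set $E$. Represent each node $u$ by a network node with no incoming edges and no noise. Its state $x_u$ is constant.

For each edge $\{u,v\}$, add a node $y$ that copies $v$ at rate 1, and impose $\sigma_y^0=x_u$ and $\sigma_y^T=1$. This contributes a factor proportional to $e^{-T}x_u+(1-e^{-T})x_v$. The factor vanishes if $x_u=x_v=0$ and otherwise lies in $[c,1]$ for a constant $c>0$.

The following gadgets give $x_u=1$ a constant relative weight $\kappa<1$:

- In case (i), take an isolated noisy node $z$ and impose $\sigma_z^T=x_u$. Without the constraint, $\Pr(\sigma_z^T=1)<1/2$.
- In case (ii) with $\alpha<\beta$, take two new nodes joined by such an edge $z'\to z$, and impose $\sigma_z^T=x_u$. Without the constraint, $\Pr(\sigma_z^T=1)=\frac12+\frac14(e^{-\beta T}-e^{-\alpha T})<\frac12$.
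- In case (ii) with $\alpha>\beta$, add such an edge $u\to z$ and impose $\sigma_z^0=\sigma_z^T$. Then $\kappa=(1+e^{-\alpha T})/(1+e^{-\beta T})$.

Attach $L=O(n+|E|)$ gadgets to every $u$, such that $2^n\kappa^Lc^{-|E|}\le1/4$. Under $\pi$, the set $\{u:x_u=1\}$ is a minimum cover with probability at least $3/4$. A sampler would find one with probability at least $1/2$. ∎

### B. SIS outbreaks

The main application in Refs. [1,2] is the SIS model with the constraint

$$C(\sigma)=\mathbf 1\Big[\sum_i\sigma_i^0=1\Big]\,\mathbf 1\Big[\sum_i\sigma_i^T\ge K\Big].\tag{20}$$

**Theorem 4.** *Fix any $\alpha>0$, $\gamma\ge0$, and $T>0$, and consider the homogeneous SIS model with constraint (20).*

*(a) There are a constant $c>0$ and arbitrarily large trees of maximum degree three on which CPMC with $K=N/4$ has $\tau\ge e^{cN}$. This holds for all sets of node and edge vertices and all vertex rates that obey Eq. (5).*

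*(b) Unless NP = RP, no polynomial-time algorithm takes a network of maximum degree four and a feasible $K$ and samples the set of ever-infected nodes within distance $1/4$.*

Appendices B and C give the proofs. Part (a) covers the sets S1, E1, E2, and E3 of Ref. [1] with all values of their free parameters.

## IX. Discussion

***Methodological advances.*** – For voter dynamics with ferromagnetic constraints, CPMC converges in polynomial time on every network, directly in continuous time. The main structural input is property $(*)$, which can be read off from the vertex set. The same spectral gap controls the cost of imposing a macroscopic threshold.

***Scope.*** – The positive results do not cover SIS outbreaks from one patient zero. By Theorem 4, no choice of node and edge vertices yields a polynomial guarantee for that problem on all networks. This worst-case statement is compatible with good performance on particular networks, such as those studied in Ref. [2].

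***Future directions.*** – We do not expect the exponents or constants to be optimal. It is open whether $\tau$ has a polynomial bound in $N$, $|H|$, and $|h|$ alone, independent of $T$ and the rates. Theorem 2 uses rejection. We have not bounded the relaxation time of the voter chain that enforces a threshold in every update by dynamic programming.

## Appendix A: Proof of the exchange inequality

By Eq. (10), we may replace $w(S)$ by $k(S):=|\ker B_S|$. Consider triples $\zeta=(S,\eta,\eta')$ with $\eta,\eta'\in\mathbb F_2^U$, and let

$$\Omega=\{\zeta:\;B_S\eta=0,\;B_{\bar S}\eta'=0\}.$$

The left side of Eq. (12) becomes $\sum_{\zeta\in\Omega}[f(S)-f(\bar S)]^2$.

***Exchanges.*** – Let $R_e$ flip $S_e$ and swap $\eta_e$ with $\eta'_e$. These maps are commuting involutions. They leave all the vectors

$$d_e=\eta_eb_e^{S_e}+\eta'_eb_e^{1-S_e}$$

unchanged, and $R_e$ adds $d_e$ to both $B_S\eta$ and $B_{\bar S}\eta'$.

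By $(*)$, each nonzero $d_e$ is an edge between two elements of $V$. On $\Omega$ we have $\sum_ed_e=0$, so these edges form a multigraph with even degrees. For each such family $d=(d_e)$, fix a decomposition into oriented simple cycles, allowing cycles of length two. The cycles and the singletons $\{e\}$ with $d_e=0$ partition $U$ into *blocks*.

For each block $c$, the map $R_c=\prod_{e\in c}R_e$ preserves $\Omega$ and $d$. These maps divide $\Omega$ into orbits. Each orbit is a hypercube whose antipodal map sends $S$ to $\bar S$. On a hypercube, Enflo's inequality [18] reads

$$\sum_x[\phi(x)-\phi(-x)]^2\le\sum_x\sum_c[\phi(x)-\phi(x^c)]^2,$$

where $x^c$ has coordinate $c$ flipped. Indeed, a Fourier mode of degree $r$ has weight $4\cdot\mathbf 1[r\text{ odd}]$ on the left and $4r$ on the right. Thus

$$\sum_{\zeta\in\Omega}[f(S)-f(\bar S)]^2\le\sum_{\zeta\in\Omega}\sum_c[f(S)-f(S\triangle c)]^2.\tag{A1}$$

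***Walking around a cycle.*** – Take a cycle $c$ of length $\ell$, start at one of its points $u\in V$, and apply its exchanges in cyclic order. By the Cauchy-Schwarz inequality, $[f(S)-f(S\triangle c)]^2$ is at most $\ell$ times the sum of the squared single-step differences. Averaging over the $\ell$ starting points cancels the factor $\ell$.

Hence Eq. (A1) is bounded by a sum of terms $[f(\tilde S)-f(\tilde S\triangle e)]^2$. For $e$ on a cycle, there is one term for each $\zeta\in\Omega$ and each starting point $u$ of that cycle. Here $\tilde\zeta=(\tilde S,\tilde\eta,\tilde\eta')$ denotes the triple reached just before $R_e$ is applied. For a singleton $e$, there is one term for each $\zeta$, with $\tilde\zeta=\zeta$.

***Counting.*** – Fix $\tilde S$ and $e$. The pair $(\tilde\zeta,u)$ determines $\zeta$, because $\tilde\zeta$ determines $d$ and the cycles, and $u$ specifies which exchanges to undo. Moreover,

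$$B_{\tilde S}\,\tilde\eta=B_{U\setminus\tilde S}\,\tilde\eta'=u+v,$$

where $v$ is the point at which the walk enters the edge $d_e$. There are at most $|V|$ choices for $u$ and, by $(*)$, at most three for $v$. The solution set of each linear system is empty or a coset of its kernel. Including the singleton terms, the multiplicity is at most $(3|V|+1)\,k(\tilde S)\,k(U\setminus\tilde S)$. Therefore

$$\sum_Sk(S)k(\bar S)[f(S)-f(\bar S)]^2\le4|V|\sum_Sk(S)k(\bar S)\sum_{e\in U}[f(S)-f(S\triangle e)]^2.$$

For $e\notin S$, Eq. (11) gives $k(S)k(\bar S)\le4\,k(S\cup e)\,k(\bar S\setminus e)$. The terms with $e\notin S$ thus sum to at most four times those with $e\in S$. This proves Eq. (12). ∎

## Appendix B: Slow mixing for all SIS vertex sets

Set $\lambda=\alpha T$. In this appendix and the next, implied constants depend only on $\lambda$ and $\gamma T$. We realize the dynamics by independent Poisson infection arrows and recovery marks [19]. If $\Pr_s$ is the law with patient zero $s$, the normalization of $\pi$ is $\mathcal Z=\sum_s\Pr_s(\sum_i\sigma_i^T\ge K)$.

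The first infections of the nodes form a tree rooted at $s$ that spans the ever-infected set. Times increase along its branches.

### 1. Two estimates

***Paths.*** – A given directed path with $\ell$ edges carries a time-ordered chain of arrows with probability at most

$$\lambda^\ell/\ell!,\tag{B1}$$

since this is the expected number of such chains.

***Trees.*** – Take a subtree with $r$ nodes and root $s$, and let $D_v$ count $v$ and its descendants. Require no recovery marks on the subtree, exactly one arrow on each edge pointing away from $s$, and increasing arrow times along every branch. By the hook formula for forests [20], the times are correctly ordered with probability $\prod_{v\ne s}D_v^{-1}$. Hence

$$\Pr{}_s(\text{the whole subtree is infected at }T)\ge e^{-\gamma Tr}(\lambda e^{-\lambda})^{r-1}\prod_{v\ne s}D_v^{-1}.\tag{B2}$$

For a complete binary tree with $r=2^a-1$ nodes, $\sum_v\ln D_v\le\sum_{j=1}^a2^{a-j}j\ln2=O(r)$.

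### 2. Proof of Theorem 4(a)

Join the roots of two complete binary trees, each with $n$ nodes, by a path with $2n$ interior nodes. Then $N=4n$ and $K=n$. Equation (B2) gives $\mathcal Z\ge e^{-O(n)}$.

The central edge splits the network into a left and a right half. Let $\Omega_L$ and $\Omega_R$ be the valid trajectories whose infections stay in the respective half, and let $\Omega_\times$ be the rest.

In $\Omega_\times$, the ever-infected set is connected, contains the central edge, and has at least $n$ nodes. It therefore contains $n$ consecutive interior path nodes. The first infections orient this stretch into at most two directed paths, and one of them has at least $\ell=(n-1)/2$ edges. Summing Eq. (B1) over patient zero and over the position and direction of this path,

$$\pi(\Omega_\times)\le\frac{16n^2\lambda^\ell}{\ell!\,\mathcal Z}\le e^{-(n/2)\ln n+O(n)}.$$

By symmetry, $\pi(\Omega_L)\to1/2$.

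Now update any $\sigma\in\Omega_L$. The right half contains only background vertices, which form independent Poisson processes on different edges. By the first sum rule (5), the vertices compatible with a given infection $i\to j$ have total rate at most $\alpha$, whatever the vertex set.

If $\sigma'\in\Omega_R$, then its patient zero reaches at least $n$ nodes through time-ordered chains of such vertices. From any fixed starting node, the reachable set grows one node at a time, at a rate at most $3\alpha$ times its size. Its size is thus dominated by a Yule process, which at time $T$ is geometric with parameter $e^{-3\lambda}$. Consequently,

$$\Pr(\sigma'\in\Omega_R\,|\,\sigma)\le2n\,(1-e^{-3\lambda})^{n-1}.$$

For $F=\mathbf 1_{\Omega_L}$, we have $\operatorname{Var}F\to1/4$, whereas

$$\mathbb E\operatorname{Var}(F|g)=\Pr(\sigma\in\Omega_L,\,\sigma'\notin\Omega_L)\le2n\,(1-e^{-3\lambda})^{n-1}+\pi(\Omega_\times).$$

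Equation (6) gives $\tau\ge e^{cN}$ for large $n$. ∎

## Appendix C: Hardness of sampling SIS outbreaks

Vertex cover on cubic graphs is APX-complete [21]. Thus, for some constant $\rho_0>0$, finding a cover within a factor $1+\rho_0$ of the minimum is NP-hard. Take a cubic graph with $n$ nodes, $|E|=3n/2$ edges, and minimum cover size $c^*\ge n/2$. Fix $\mu=\min(\rho_0/26,1/10)$ and assume $n\ge2/\mu$.

***Network.*** – Let $L$ be a large constant, and choose $R=2^a-1$ with $L/\mu\le R\le3L/\mu$. A *bridge* is a path with $L$ edges. The network consists of:

- a *backbone*, which is a complete binary tree with at least $n$ and fewer than $2n$ leaves;
- a node $x_v$ for each node $v$ of the cubic graph, joined by a bridge to its own backbone leaf;
- a *community* for each edge $e=\{u,v\}$, which is a complete binary tree with $R$ nodes whose root $y_e$ is joined by bridges to $x_u$ and $x_v$.

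The maximum degree is four. There are $4n$ bridges, at most $5nL$ nodes outside the communities, and $N=O(nL/\mu)$ nodes in total. Set $K=|E|R$.

***Lower bound on the normalization.*** – Fix a minimum cover. Root a subtree at the backbone root. Include the backbone, the backbone bridges to the $c^*$ cover nodes $x_v$, one bridge from a cover node to each $y_e$, and all communities. This subtree has at least $K$ nodes.

Its bridges, counted with their lower endpoints, contain $(|E|+c^*)L$ nodes. Each of them has $D_v\le4L+3R\le13L/\mu$. The remaining community nodes contribute $O(nR)$ to $\sum_v\ln D_v$. For a backbone node, $D_v$ exceeds its value in the bare backbone by a factor of at most $1+13L/\mu$. Equation (B2) therefore gives

$$\mathcal Z\ge e^{-O(nL/\mu)}\,L^{-L(|E|+c^*)}.\tag{C1}$$

***Extracting a cover.*** – For a valid trajectory, let $\mathcal X$ be the set of $v$ for which $x_v$ is ever infected. Let $\mathcal Y$ be the corresponding set of edges $e$ for the nodes $y_e$.

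At time $T$, at most $5nL$ community nodes are susceptible. So at most $5nL/R\le5\mu n$ communities are never infected. At least two communities are infected, and connectivity then forces their roots to be infected. Hence $|\mathcal Y|\ge|E|-5\mu n$.

Call the nodes $x_v$ and $y_e$ *junctions*. The chain of first infections leading to an infected junction ends by crossing a whole bridge. The exceptions occur when patient zero is that junction, lies inside one of its bridges, or lies in its community. This affects at most two junctions. Different junctions use different bridges, because the first infections orient each edge only once. It follows that:

1. At least $|\mathcal X|+|\mathcal Y|-2$ bridges carry time-ordered chains of arrows from end to end.
2. The set $\mathcal X$ covers all but $5\mu n+2$ edges of $E$. Adding one endpoint of each uncovered edge gives a cover of size at most $|\mathcal X|+6\mu n$.

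***Large covers are unlikely.*** – If $|\mathcal X|>c^*+7\mu n$, then at least $j=\lceil|E|+c^*+\mu n\rceil$ bridges are crossed, where $j\le4n$. The arrows on different bridges are independent. Equations (B1) and (C1), together with $L!\ge(L/e)^L$, give

$$\pi(|\mathcal X|>c^*+7\mu n)\le\frac{N\,2^{4n}}{\mathcal Z}\Big(\frac{2\lambda^L}{L!}\Big)^j\le\exp\big(nL\,[\,O(1/\mu)-\mu\ln L\,]\big).$$

For a sufficiently large constant $L$, this is at most $1/4$. A sampler with error $1/4$ would then produce, with probability at least $1/2$, a cover of size at most

$$c^*+13\mu n\le(1+26\mu)\,c^*\le(1+\rho_0)\,c^*.$$

This implies NP ⊆ BPP, hence NP = RP, and proves Theorem 4(b). ∎

## References

[1] T. Barthel, J. Sun, and J.-H. Peng, *Conditional-path Monte Carlo for rare stochastic dynamics on networks: Details and derivations*, arXiv:2608.17511.

[2] J. Sun, J. Moody, and T. Barthel, *Rare-event sampling for stochastic dynamics in network systems using cluster updates*, arXiv:2608.16171.

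[3] R. H. Swendsen and J.-S. Wang, Phys. Rev. Lett. **58**, 86 (1987).

[4] V. Rao and Y. W. Teh, *Fast MCMC sampling for Markov jump processes and extensions*, arXiv:1208.4818.

[5] B. Miasojedow and W. Niemiro, *Geometric ergodicity of Rao and Teh's algorithm for Markov jump processes and CTBNs*, arXiv:1606.08160.

[6] H. Guo and M. Jerrum, Ann. Appl. Probab. **28**, 1292 (2018).

[7] M. Jerrum and A. Sinclair, SIAM J. Comput. **22**, 1087 (1993).

[8] M. Ullrich, SIAM J. Discrete Math. **28**, 37 (2014).

[9] W. Feng, H. Guo, and Y. Zhang, *An Õ(n²)-time sampler for zero-field ferromagnetic Ising models*, arXiv:2609.26197.

[10] C. McQuillan, *Approximating Holant problems by winding*, arXiv:1301.2880.

[11] S. Bravyi and D. Gosset, Phys. Rev. Lett. **119**, 100503 (2017); C. Rayudu and J. Takahashi, arXiv:2509.21683.

[12] W. Feng, Y. Fu, and H. Guo, *Approximating two-terminal network reliability*, arXiv:2608.02523.

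[13] M. Shapiro and E. Delgado-Eckert, *Finding an individual's probability of infection in an SIR network is NP-hard*, arXiv:1001.0595.

[14] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Chap. 4.

[15] D. Bakry, F. Barthe, P. Cattiaux, and A. Guillin, Electron. Commun. Probab. **13**, 60 (2008).

[16] C. Carlson, E. Davies, A. Kolla, and W. Perkins, *Computational thresholds for the fixed-magnetization Ising model*, Proc. STOC (2022).

[17] B. Efron and C. Stein, Ann. Statist. **9**, 586 (1981); J. M. Steele, Ann. Statist. **14**, 753 (1986).

[18] P. Enflo, Ark. Mat. **8**, 103 (1969).

[19] T. E. Harris, Ann. Probab. **6**, 355 (1978).

[20] D. E. Knuth, *The Art of Computer Programming*, Vol. 3, Sec. 5.1.4.

[21] P. Alimonti and V. Kann, Theor. Comput. Sci. **237**, 123 (2000).
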